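\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spn}{span}

\title[Minors and range of internal edge vectors]{Minors of internal edge vectors on plabic networks and a converse to the generalized Talaska formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abenda and Grinevich attach a vector to each edge of a plabic network in the disk. They write its components as signed sums over flows, divided by a subtraction--free polynomial. We extend their formula to all minors of any family of edge vectors, and we determine exactly when such a minor is subtraction--free.

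We then describe which vectors occur at internal edges, over every point $X$ of the totally non--negative Grassmannian. If $X$ is totally positive of dimension $k$, a vector $E\notin X$ is an edge vector, up to a factor and modulo $X$, if and only if every vector of $X+\R E$ changes sign at most $k+1$ times. On an arbitrary positroid cell the answer consists of two explicit conditions on Grassmann necklaces.

\medskip\noindent{\sc 2020 MSC.} 14M15; 05C10, 05C22, 15B48.

\noindent{\sc Keywords.} Totally non--negative Grassmannians, plabic networks, edge vectors, flows, sign variation, Grassmann necklaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary measurement map of Postnikov \cite{Pos} sends a planar directed network with positive weights to a point of the totally non--negative Grassmannian, and every point arises in this way. Talaska \cite{Tal1} wrote each Pl\"ucker coordinate as a ratio of two generating polynomials of flows. Her method, which builds on \cite{Fom}, was later extended to arbitrary directed graphs \cite{Tal2} and to networks on surfaces \cite{Mach}. At the boundary of the disk one therefore has both a positive formula and an exact description of its range.

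Applications to KP solitons and to Lam's relation spaces \cite{Lam,AG2} also require vectors inside the network. Abenda and Grinevich \cite{AG1} define a vector $E_e$ at every edge $e$. Their main result \cite[Theorem 4.1]{AG1} expresses each component of $E_e$ as a signed sum over flows with a subtraction--free denominator. The signs cause no cancellation on acyclically oriented networks \cite[Theorem 7.1]{AG1}; internal vectors on reduced graphs are also studied in \cite{AGPR}. On a general network cancellations do occur. The formula does not say when this happens, whether the resulting signs obey any rule, or which vectors can be obtained. We answer these three questions.

\smallskip

\textbf{Main results} Let $X\subset\R^n$ be the $k$--dimensional subspace represented by a plabic network, which need not be reduced or acyclic.
\begin{enumerate}
\item Every maximal minor of the boundary measurement matrix, bordered by any number of edge vectors, is a signed sum over flows with Talaska's denominator. The sign is a crossing number with a fixed system of arcs (Theorem \ref{thm:minors}). The formula of \cite{AG1} is the case of one edge and one choice of columns for each component.
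\item Such a minor is subtraction--free up to sign if and only if every directed cycle of an explicit graph surrounds an even number of the chosen edges (Theorem \ref{thm:criterion}).
\item For every edge $e$, all vectors of $X+\R E_e$ change sign at most $k+1$ times (Corollary \ref{cor:face}). If $X$ is totally positive, this is the only restriction on $E_e$ (Theorem \ref{thm:top}).
\item Let $X$ be any totally non--negative subspace, and let $Y\supset X$ have dimension $k+1$. Then $Y=X+\R E_e$ for an edge of some network representing $X$ if and only if
\[
\nu(Y)=k+1\qquad\text{and}\qquad \kappa(X,Y)\le k
\]
(Theorem \ref{thm:range}). Here $\nu$ counts the sign changes among the minors indexed by the Grassmann necklace of $Y$, and $\kappa$ is read off from the necklaces of $X$ and $Y$. The same proof characterizes the spans of two edge vectors on a common face.
\end{enumerate}
The last statement is our main theorem. It is the analogue, for an internal edge, of Postnikov's description of the image of the boundary measurement map.

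Several ingredients come from earlier work. The determinantal identity behind (1) is Talaska's \cite{Tal2}; what we add is the evaluation of the signs. The realization in (4) adapts the removal of bridges in \cite[Section 7]{Lam} to subspaces that are not totally non--negative. The extremal orientation in Proposition \ref{prop:kappa} is in the spirit of the minimal matchings of \cite{MS}. For totally positive $X$, the inequality $\nu\ge k+1$ is a discrete four--vertex theorem of the kind proved in \cite{OT}. The implication (3)$\Rightarrow$(2) in Theorem \ref{thm:top} is a discrete relative of Scherk's theorem on curves of order $d+1$ in $\R\mathbb P^d$ \cite{Sch}. For the general theory of subspaces of bounded sign variation see \cite{Karp}.

Pairs of totally non--negative subspaces of dimensions $k$ and $k+2$ form the one--loop Grassmannian \cite{BHL,BK}. Graphs with marked pairs of internal sources or marked faces are used in this context by Bai, He and Lam \cite{BHL} and by Galashin \cite{Gal}. The non--negativity of minors for paired edges belongs to that circle of ideas, and we claim no novelty for it.

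\smallskip

\textbf{Final remarks and open problems} We do not characterize the joint range of three or more edge vectors. Example \ref{ex:three} shows that, for three edges on a face, non--negativity of the minors of even order is not sufficient.

As in \cite{AG1}, our networks may contain edges that cannot be reached from a boundary source. In \cite{AG2} a smaller class is also considered, in which every edge lies on a route from a source to a sink. Theorem \ref{thm:top} gives realizations in which every edge lies on such a directed walk, for generic data over the top cell. We leave the range of this smaller class over lower cells open.

\section{Plabic networks, edge vectors and Grassmann necklaces}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, we use $[i,j]$ for intervals of integers, and $\delta_1,\dots,\delta_n$ is the canonical basis of $\R^n$. A subspace $U\subset\R^n$ is represented by a matrix whose rows form a basis. Its maximal minors $\Delta_J(U)$ are defined up to a common factor. We call $U$ totally non--negative (TNN) if they can all be made non--negative, and totally positive if they can all be made positive.

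Let $\var(v)$ be the number of sign changes of a vector $v$, zeros being omitted. By a theorem of Gantmacher and Krein (see \cite{Karp}), $\var(v)\le\dim U-1$ for every non--zero vector of a TNN subspace $U$.

\subsection{Edge vectors}

\begin{definition}\textbf{Plabic networks \cite{Pos,AG1}.}
A plabic network is a finite planar directed graph $\mathcal G$ in the disk, with positive edge weights $w_e$, such that:
\begin{enumerate}
\item The boundary vertices $b_1,\dots,b_n$ are numbered clockwise and have degree one;
\item Each internal vertex has one incoming and one outgoing edge, or one incoming and two outgoing edges (white), or two incoming edges and one outgoing edge (black);
\item Every connected component meets the boundary.
\end{enumerate}
The boundary sources are indexed by a set $I$ with $|I|=k$, $0\le k<n$. A perfect orientation is an orientation of $\mathcal G$ satisfying (2) with the same colors.
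\end{definition}

The disk is drawn as a half--plane and all curves are polygonal. We insert bivalent vertices whenever convenient. Fix a generic direction $\mathfrak l$ pointing into the half--plane, and draw the ray in this direction from each boundary source. For a path $P$, let $\wind(P)$ count the turns at which its direction passes through $\mathfrak l$, and let $\inter(P)$ count its crossings with the rays. Only the parities of these numbers matter. The edge vector $E_e\in\R^n$ has components
\[
(E_e)_j=\sum_{P}(-1)^{\wind(P)+\inter(P)}w(P).
\]
The sum is over the directed walks that begin with $e$ and end at $b_j$, and it is understood as a rational function of the weights. In particular $E_e$ vanishes on $I$.

\begin{proposition}\label{prop:known}\textbf{Known properties \cite{Pos}, \cite[Corollary 4.2 and Section 5]{AG1}.}
\begin{enumerate}
\item A simple path $P$ from a source $b_i$ to a sink $b_j$ satisfies $\wind(P)+\inter(P)\equiv N_{ij}\pmod 2$, where $N_{ij}$ is the number of sources strictly between $i$ and $j$.
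\item The vectors $\delta_i+E_{e(i)}$, where $i\in I$ and $e(i)$ is the edge at $b_i$, are the rows of the boundary measurement matrix $A$. Their span $X$ is TNN. The entry of $A$ at a source $i$ and a sink $j$ is non--zero exactly when a directed path leads from $b_i$ to $b_j$.
\item The source sets of the perfect orientations are the sets $J$ with $\Delta_J(X)\ne0$.
\item A change of $\mathfrak l$, or of the perfect orientation with the weights of reversed edges inverted, preserves $X$. It multiplies the class of each $E_e$ in $\R^n/X$ by a non--zero number.
\end{enumerate}
\end{proposition}

Thus the subspace $X+\R E_e$ is independent of all choices. Once the source set is fixed, it determines $E_e$ up to a factor.

\subsection{Grassmann necklaces}

Keep $k=\dim X$ fixed. Extend the columns $u_1,\dots,u_n$ of any subspace $U$ to all integer indices by $u_{j+n}=(-1)^{k-1}u_j$. Put
\begin{align*}
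f_U(i)&=\min\{j\ge i:\ u_i\in\spn(u_{i+1},\dots,u_j)\},\\
I_i(U)&=\{j\in[i,i+n-1]:\ u_j\notin\spn(u_i,\dots,u_{j-1})\},\\
\mu_i(U)&=\det(u_j)_{j\in I_i(U)}\ne0,
\end{align*}
with columns in increasing order. The map $f_U$ is a bijection of $\Z$ with $i\le f_U(i)\le i+n$. We have $f_U(i)=i$ if and only if $u_i=0$. We have $f_U(i)=i+n$ if and only if $i$ is a coloop, that is, $\delta_i\in U$. Moreover
\begin{equation}\label{eq:necklace}
I_i(U)=\{f_U(j):\ j<i\le f_U(j)\},\qquad
\mathbf 1_{I_{i+1}(U)}=\mathbf 1_{I_i(U)}-\mathbf 1_{\{i\}}+\mathbf 1_{\{f_U(i)\}}.
\end{equation}
These facts hold for every subspace \cite{KLS}.

Let $J_i\subset[n]$ be the reduction of $I_i(U)$ modulo $n$, and let $s_i=\#\{j\in J_i:j<i\}$. Reordering columns gives
\begin{equation}\label{eq:mu}
\mu_i(U)=(-1)^{(\dim U-k)s_i}\,\Delta_{J_i}(U),\qquad 1\le i\le n+1 .
\end{equation}
So all $\mu_i(U)$ have the same sign if $U$ is TNN and $\dim U\equiv k\pmod 2$.

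For $n\ge2$, let $g_i(t)$ be the matrix that replaces $u_{j+1}$ by $u_{j+1}+tu_j$ for all $j\equiv i\pmod n$.

\begin{proposition}\label{prop:lam}\textbf{Removal of a bridge \cite[Proposition 7.10]{Lam}.}
Let $U$ be TNN with $\dim U\equiv k\pmod2$, and let $i<f_U(i)<f_U(i+1)\le i+n$. There is $\tau>0$ such that $Ug_i(-t)$ is TNN for $0\le t\le\tau$, and such that at $t=\tau$ the values of $f_U$ at $i$ and $i+1$ are exchanged.
\end{proposition}

\section{Extension of Talaska formula to minors of edge vectors}\label{sec:minors}

Fix distinct \emph{marked} edges $e_1,\dots,e_r$, with midpoints $q_1,\dots,q_r$. Inserting a bivalent vertex only rescales an edge vector, so we always assume that no marked edge is incident to the boundary. Let $A_{\mathbf e}$ be the matrix with rows $E_{e_1},\dots,E_{e_r}$, followed by the rows of $A$.

\begin{definition}\textbf{Flows and cuts.}
Let $J\subset[n]$, $|J|=k+r$. A flow of type $J$ is a set $F$ of edges such that:
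\begin{enumerate}
\item $F$ contains all marked edges;
\item At each internal vertex, $F$ has as many incoming edges as unmarked outgoing edges;
\item $F$ contains the edge at a source $b_i$ exactly when $i\notin J$, and the edge at a sink $b_j$ exactly when $j\in J$.
\end{enumerate}
Its weight $w(F)$ is the product of the weights of its edges. Erase the first half of every marked edge. What remains of $F$ is a disjoint union $|F|$ of simple cycles and simple paths. The paths lead from the points $q_\alpha$ and the sources in $I\setminus J$ to the sinks in $J\setminus I$.

A cut is a system $\Gamma$ of arcs in general position such that each $q_\alpha$ is an end of exactly one arc, and all other ends lie on the boundary arc from $b_n$ to $b_1$. We denote by $F\cdot\Gamma$ the number of crossings of $|F|$ with $\Gamma$, ends excluded.
\end{definition}

Let $Z=\sum_C w(C)$, where $C$ runs over the collections of disjoint directed cycles, the empty one included.

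\begin{lemma}\label{lem:whitney}
A path $Q$ in general position from a source $b_i$ to a sink $b_j$, with $s$ self--crossings, satisfies $\wind(Q)+\inter(Q)\equiv N_{ij}+s\pmod2$.
\end{lemma}

\begin{proof}
This is Whitney's classical argument. For $s=0$ use Proposition \ref{prop:known}(1). Otherwise cut out the first simple loop $L$ closed by $Q$, leaving a path $Q'$. The two new corners have opposite local windings, $\wind(L)$ is odd and $\inter(L)$ is even. So $\wind+\inter$ changes parity. Both ends of $Q'$ lie outside $L$, so $Q'$ crosses $L$ an even number of times. Hence $s$ also changes parity, and we conclude by induction.
\end{proof}

\begin{theorem}\label{thm:minors}\textbf{Rational representation of all minors.}
For every cut $\Gamma$ there is a sign $\sigma$, independent of $J$ and of the weights, such that
\begin{equation}\label{eq:minors}
\Delta_J(A_{\mathbf e})=\frac{\sigma}{Z}\sum_{F\text{ of type }J}(-1)^{F\cdot\Gamma}\,w(F).
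\end{equation}
\end{theorem}

\begin{proof}
Consider the directed graph whose vertices are the edges of $\mathcal G$ and the boundary sinks. It has an arc $e\to e'$ of weight $(-1)^{\inter(e)+\wind(e,e')}w_e$ for each pair of consecutive edges. It also has an arc of weight $(-1)^{\inter(e)}w_e$ from each sink edge $e$ to its sink. The components of edge vectors are walk generating functions in this graph.

By \cite{Tal2}, a minor of the matrix of walk generating functions is a quotient. The numerator is the sum over vertex--disjoint systems of self--avoiding paths and cycles, weighted by the sign of the permutation and by $-1$ for each cycle. The denominator is the same sum over systems of cycles. Here a simple cycle $C$ has weight $-w(C)$, so the denominator is $Z$.

Give $e_\alpha$ the index $\alpha-r$, and let $\hat I=[1-r,0]\cup I$ index the rows of $A_{\mathbf e}$. The columns in $I\cap J$ are unit vectors, and after expanding along them the systems in the numerator are the flows of type $J$. A flow $F$ defines a bijection $\pi:\hat I\to J$ fixing $I\cap J$, and it contributes $w(F)$ with the sign $(-1)^{\eta(F)}$, where
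\[
\eta(F)=\operatorname{inv}(\pi)+\sum_{P}\bigl(\wind(P)+\inter(P)\bigr)
\]
and $P$ runs over the paths of $F$.

Place new sources $b_{1-r},\dots,b_0$ before $b_1$, so far away that their rays miss $\mathcal G$. Suppose first that $\Gamma$ consists of arcs from $b_{\alpha-r}$ to $q_\alpha$. Prolong the paths of $|F|$ backwards along these arcs. This changes $\sum(\wind+\inter)$ by a constant independent of $F$ and $J$. By Lemma \ref{lem:whitney},
\[
\eta(F)\equiv\operatorname{inv}(\pi)+\sum_{i\notin J}N_{i,\pi(i)}+\#\{\text{self--crossings}\}+\text{const}\pmod 2,
\]
where $i\in\hat I$, and $N$ now counts elements of $\hat I$.

We split the first two terms into the contributions of pairs $\{i,i'\}\subset\hat I$. If $\pi$ fixes $i'$, the pair is an inversion exactly when $i'$ lies between $i$ and $\pi(i)$, so it contributes $0$. If $\pi$ moves both, to $j$ and $j'$, the pair contributes
\[
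[i<i']+[j<j']+[j<i']+[i<j']\pmod 2,
\]
where brackets denote truth values. This is odd exactly when $\{i,j\}$ and $\{i',j'\}$ interlace, that is, when the two prolonged paths cross an odd number of times.

Hence, up to a constant, $\eta(F)$ has the parity of the total number of crossings of the prolonged paths. These are the self--crossings of $\Gamma$ and the crossings of $\Gamma$ with the paths of $|F|$. A cycle of $|F|$ surrounds no $q_\alpha$, because the path from $q_\alpha$ reaches the boundary without meeting it. So it crosses $\Gamma$ an even number of times, and $\eta(F)\equiv F\cdot\Gamma+\text{const}$.

A general cut reduces to this case. An arc ending on the boundary can be prolonged to a new source without meeting $\mathcal G$. An arc from $q_\alpha$ to $q_\beta$ can be replaced by any arc leading to $q_\alpha$, together with a parallel copy continued along the given arc to $q_\beta$. All flows coincide near $q_\alpha$, so this changes $F\cdot\Gamma$ by a constant modulo $2$.
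\end{proof}

If there is no flow of type $J$, the minor vanishes identically. Otherwise one flow suffices to decide whether cancellations occur.

\begin{theorem}\label{thm:criterion}\textbf{Characterization of subtraction--free minors.}
Let $F_0$ be a flow of type $J$. Let $\mathcal G(F_0)$ be obtained from $\mathcal G$ by deleting the marked edges and reversing the other edges of $F_0$. The following are equivalent:
\begin{enumerate}
\item $\Delta_J(A_{\mathbf e})$ or its negative is a subtraction--free rational expression in the weights;
\item $\Delta_J(A_{\mathbf e})\ne0$ for all positive weights;
\item Every simple directed cycle of $\mathcal G(F_0)$ surrounds an even number of marked edges.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be another flow of type $J$. The symmetric difference $F\triangle F_0$ is balanced at each vertex of $\mathcal G(F_0)$. Since all degrees are at most three, it is a disjoint union of directed cycles. Conversely, $F_0\triangle L$ is a flow of type $J$ for each simple directed cycle $L$ of $\mathcal G(F_0)$. The number of crossings of $L$ with $\Gamma$ has the parity of the number of marked edges inside $L$. So (3) says that all signs in \eqref{eq:minors} agree, and it implies (1). Clearly (1) implies (2).

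If (3) fails, there are flows of both signs. Any given flow dominates the sum if its edges have a large weight $T$ and all other edges have weight $1/T$. So the minor takes both signs, and (2) fails.
\end{proof}

\begin{remark}
The directed cycles of a strongly connected graph span its cycle space modulo $2$. So (3) need only be checked on the bounded faces of the strongly connected components of $\mathcal G(F_0)$. For $r=1$ and $J=I\cup\{j\}$ we obtain: $(E_e)_j$ is subtraction--free up to sign exactly when, after one simple path from $e$ to $b_j$ is reversed, no directed cycle avoiding $e$ surrounds $e$.
\end{remark}

We shall twice add a directed curve to a network by \emph{threading}. Each crossing of the curve with an edge is replaced by a short common segment: the curve enters the edge at a new black vertex and leaves it, on the other side, at a new white vertex. The new edges get weight $\varepsilon$, and the weight of a subdivided edge is factored among its pieces. As $\varepsilon\to0$, the right--hand side of \eqref{eq:minors} tends to its former value.

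\begin{corollary}\label{cor:face}\textbf{Edges on a common face.}
\begin{enumerate}
\item If the marked edges split into pairs, each lying on a common face, then all minors $\Delta_J(A_{\mathbf e})$ are subtraction--free up to one common sign.
\item Let $Y$ be spanned by $X$ and the vectors of some edges of one face, and let $\dim Y=k+d$. If $d$ is even, then $Y$ is TNN. If $d$ is odd, then after a zero coordinate is inserted $Y$ lies in a TNN subspace of dimension $k+d+1$.
\item For every edge $e$ we have $\var(v)\le k+1$ on $X+\R E_e$. In particular, the sequence $(-1)^{\#\{i\in I:\,i<j\}}(E_e)_j$, $j\notin I$, changes sign at most once.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Join the edges of each pair by an arc inside their face. Then $F\cdot\Gamma=0$.

(2) Mark $d$ of the edges, with independent vectors. For even $d$ apply (1). Let $d$ be odd. Some minor with $J\supset I$ is non--zero, so there are $d$ disjoint paths from the midpoints to sinks. Replace each marked edge by its second half. Join the starting points of the paths to a point $o$ of the face by disjoint arcs inside the face. The arcs and paths divide the disk into $d$ regions, each adjacent to $o$ and to the boundary.

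In one region place a small directed cycle next to $o$, with an outgoing edge $e_0$. Inside that region, thread a curve from $e_0$ to a new boundary sink. The edges $e_0,\dots,e_d$ lie on one face and admit $d+1$ disjoint paths to sinks. By (1), their vectors and the boundary measurement span a TNN subspace of dimension $k+d+1$. Let $\varepsilon\to0$ and use the compactness of the TNN Grassmannian.

(3) The bound follows from (2). Adding a small vector of $X$ to $E_e$, we can prescribe the signs on $I$. If the stated sequence changed sign twice, we could in this way obtain a vector alternating on $k+3$ positions.
\end{proof}

\section{Characterization of edge vectors}\label{sec:range}

A \emph{flag} is a pair $X\subset Y\subset\R^n$ with $X$ TNN of dimension $k$, $\dim Y=k+m$, and $m\in\{1,2\}$. It is \emph{realizable} if
\[
Y=X+\R E_{e_1}+\dots+\R E_{e_m}
\]
for $m$ edges on a common face of a network representing $X$.

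Denote the columns of $X$ and $Y$ by $x_j$ and $y_j$. Every linear relation among the $y_j$ holds among the $x_j$. Hence $I_i(X)\subset I_i(Y)$ and $f_X\le f_Y$.

\begin{definition}\textbf{The indices $\kappa$ and $\nu$.}
Let $K_i=I_i(Y)\setminus I_i(X)$ and $a_i=\min K_i$. An index $i$ is \emph{short}, \emph{critical} or \emph{long} according as $f_X(i)<a_i$, $f_X(i)=a_i$ or $f_X(i)>a_i$. Put
\[
\kappa(X,Y)=\#\{i\in[n]:\ i\text{ is long}\},\qquad
\nu(Y)=\#\{i\in[n]:\ \mu_i(Y)\mu_{i+1}(Y)<0\}.
\]
The flag is \emph{admissible} if $\kappa(X,Y)\le k$ and, in addition,
\[
\nu(Y)=k+1\ \text{ when }m=1,\qquad Y\text{ is TNN when }m=2 .
\]
\end{definition}

\begin{theorem}\label{thm:range}\textbf{The range of the edge vectors.}
A flag is realizable if and only if it is admissible. For $m=2$ the two edges can be chosen to leave the same white vertex.
\end{theorem}

\subsection{Reduction of flags}

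\begin{lemma}\label{lem:types}
Let $(X,Y)$ be a flag.
\begin{enumerate}
\item If $f_X(i)<f_Y(i)$, then $f_X(i)\in K_i$ and $f_Y(i)\in K_{i+1}$. This inequality holds for every critical index and for no short index. We have $a_{i+1}>a_i$ if $i$ is critical, and $a_{i+1}=a_i$ otherwise. In particular, critical indices exist.
\item If $f_X(i)=f_Y(i)=p$, then $\mu_i(Y)\mu_{i+1}(Y)$ has the sign $(-1)^{\#\{j\in K_i:\,j<p\}}$. So, for $m=1$, the sign changes at every long index and at no short one.
\item If $x_i=0\ne y_i$, there are $k$ indices $j\in[i+1,i+n-1]$ with $f_X(j)>i+n$, and all of them are long.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:necklace}, $\mathbf 1_{K_{i+1}}=\mathbf 1_{K_i}-\mathbf 1_{\{f_X(i)\}}+\mathbf 1_{\{f_Y(i)\}}$. If $f_X(i)=f_Y(i)=p$, then $p=i$ or $p\in I_{i+1}(X)$, so $p\notin K_{i+1}=K_i$. The assertions follow; the last one uses $a_{i+n}=a_i+n$.

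(2) For $p=i$ the two minors are equal. Otherwise $y_i\equiv c\,y_p$ modulo $y_{i+1},\dots,y_{p-1}$, and the same relation holds for $X$. Thus, for $U=X$ and $U=Y$,
\[
\mu_i(U)=(-1)^{\#(I_i(U)\cap[i+1,p-1])}\,c\,\mu_{i+1}(U).
\]
Compare the two identities, using $\mu_i(X)\mu_{i+1}(X)>0$.

(3) The set $I_{i+n}(X)$ has $k$ elements and does not contain $i+n$. By \eqref{eq:necklace} it provides the $k$ indices. For each of them, $a_j\le a_{i+n}=i+n<f_X(j)$.
\end{proof}

Call $j$ \emph{trivial} if $y_j=0$ or if $j$ is a coloop of $X$. To remove a trivial index, we delete the coordinate $j$ from both subspaces. In the case of a coloop we also change the signs of all later coordinates.

\begin{lemma}\label{lem:trivial}
Removing a trivial index preserves the total non--negativity of each subspace and the number $\kappa-k$. For $m=1$ it also preserves $\nu-k$.
\end{lemma}

\begin{proof}
For both subspaces the new minors are the old $\Delta_J$ in the case of a zero column, and the old $\Delta_{J\cup\{j\}}$ in the case of a coloop. All other indices keep their types. A zero column is short and a coloop is long. By \eqref{eq:mu}, a zero column only repeats a term of the sequence $\mu_i(Y)$. A coloop repeats a term and reverses all signs from the repeated term on, which adds one sign change.
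\end{proof}

Let $\Phi(X,Y)$ be the sum of all elements of the sets $I_i(X)$ and $I_i(Y)$, $i\in[n]$. It is bounded for fixed $n$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:step}\textbf{The reduction step.}
Let $(X,Y)$ be a flag with $n>m$ and without trivial indices. Assume that it is admissible, or that $m=1$ and $X$ has no zero column. Then there are $i$ and $t>0$ such that $X'=Xg_i(-t)$ and $Y'=Yg_i(-t)$ satisfy:
\begin{enumerate}
\item $X'$ is TNN, and so is $Y'$ if $m=2$;
\item $\Phi(X',Y')>\Phi(X,Y)$;
\item $\kappa(X',Y')\le\max(\kappa(X,Y),k)$;
\item $\nu(Y')=\nu(Y)$ if $m=1$.
\end{enumerate}
\end{lemma}

\subsection{Necessity of the conditions}

\begin{proposition}\label{prop:nu}\textbf{Sign changes along the necklace.}
Every flag with $m=1$ satisfies $\nu(Y)\ge k+1$. Equality holds if $Y$ lies in a TNN subspace $D$ of dimension $k+2$.
\end{proposition}

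\begin{proof}
We have $\mu_{n+1}=(-1)^{k+1}\mu_1$, so $\nu\equiv k+1\pmod2$. If $x_i=0\ne y_i$ for some $i$, then $\nu\ge\kappa\ge k$ by Lemma \ref{lem:types}, and hence $\nu\ge k+1$. This covers $n=1$. In every other case Lemma \ref{lem:trivial} or Lemma \ref{lem:step} applies and preserves $\nu-k$. Each step lowers $n$, or keeps $n$ and raises $\Phi$. The inequality follows by induction.

For a subspace $U$, take the orthogonal complement, change the sign of every second coordinate and reverse the order of the coordinates. The resulting subspace $U^*$ has the minor $\Delta_J(U)$ on the columns $\{n+1-j:j\notin J\}$. Thus $(D^*,Y^*)$ is a flag with $m=1$ and $\dim D^*=n-k-2$.

The complement of the lexicographically first base of a matroid is the first base of the dual matroid for the reverse order. So $J_{n+2-i}(Y^*)=\{n+1-j:j\notin J_i(Y)\}$. Exactly $(n+1-i)-(k+1-s_i)$ of its elements are smaller than $n+2-i$. By \eqref{eq:mu}, $\mu_{n+2-i}(Y^*)=(-1)^{i}\mu_i(Y)$ up to a common factor. Therefore $n-\nu(Y)=\nu(Y^*)\ge n-k-1$.
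\end{proof}

\begin{proposition}\label{prop:kappa}\textbf{The number of long indices.}
Every realizable flag satisfies $\kappa(X,Y)\le k$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a face adjacent to the marked edges. Fix a generic curve from $\Omega$ to each face. For a perfect orientation, add up the crossings of these curves with the edges, counting $+1$ from left to right and $-1$ from right to left. Let $\mathcal O$ maximize the sum. Reversing a simple source--to--sink path with $\Omega$ on its right would increase the sum. So in $\mathcal O$ every such path has $\Omega$ on its left. We show that every long index $p$ is one of the $k$ sources of $\mathcal O$.

Let $\mathcal O'$ be a perfect orientation with source set $I_p(X)$, taken modulo $n$. It has $b_p$ as a source, because $f_X(p)>a_p\ge p$. Put $a=a_p$. The columns $I_p(X)\cup\{a\}$ of $Y$ are independent, so some vector of $Y$ vanishes on the sources but not at $a$. Hence $(E_e)_a\ne0$ for a marked edge $e$, and $\mathcal O'$ contains a directed path $Q$ from $e$ to $b_a$.

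Suppose that $b_p$ reaches a sink $b_j$ in $\mathcal O'$, with $p<j<p+n$. The column $x_j$ is a combination of the earlier columns in $I_p(X)$. By Proposition \ref{prop:known}(2) this combination involves $x_p$. Hence $j\ge f_X(p)>a$. It follows that every simple path from $b_p$ to a sink has $b_a$ on its left. It is also vertex--disjoint from $Q$, since $b_p$ does not reach $b_a$. So it has $e$, and therefore $\Omega$, on its left.

The edges on which $\mathcal O$ and $\mathcal O'$ differ form disjoint directed cycles and source--to--sink paths of $\mathcal O'$. If $b_p$ were a sink of $\mathcal O$, one of these paths would start at $b_p$. Its reverse would be a path of $\mathcal O$ with $\Omega$ on its right, a contradiction.
\end{proof}

\subsection{Construction of the network}

\begin{lemma}\label{lem:attach}
If $(X,Y)$ is realizable, so are the flags obtained from it by inserting a trivial index, and so is $(Xg_i(t),Yg_i(t))$ for $t>0$. The marked edges remain the same.
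\end{lemma}

\begin{proof}
For $m=2$ take as cut an arc inside the common face. For $m=1$ take an arc from the marked edge to the boundary. We modify the network only in a thin collar of the boundary.

To insert a trivial index $j$, add a boundary vertex joined by one edge to a small directed cycle. No flow uses this edge, and the cycle multiplies the numerator and the denominator of \eqref{eq:minors} by the same factor. If the new vertex is a sink, then $j$ lies in the type of no flow. If it is a source, then $j$ lies in the type of every flow. This inverts the two removals of Lemma \ref{lem:trivial}.

To apply $g_i(t)$, put a white vertex on the edge at $b_i$ and a black vertex on the edge at $b_{i+1}$. Give weight $1$ to the two outer pieces. Join the new vertices by a bridge of weight $t$, directed from white to black. Flows avoiding the bridge correspond to old flows of the same type. A flow using the bridge has a type $J$ with $i\notin J$ and $i+1\in J$. By the balance at the two new vertices, such flows correspond to the old flows of type $J'=(J\setminus\{i+1\})\cup\{i\}$, whether $b_i$ and $b_{i+1}$ are sources or sinks.

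So, up to a common factor, $\Delta_J$ becomes $\Delta_J\pm t\Delta_{J'}$ for these $J$, and the other minors are unchanged. This applies to $X$, with no marked edges, and to $Y$. The minus sign occurs only when the bridge crosses the cut, that is, for $Y$ with $m=1$ and $i=n$. This is exactly the action of $g_i(t)$ on minors: for $i=n$ it adds $(-1)^{\dim U-k}\,t\Delta_{J'}(U)$ to $\Delta_J(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let the flag be realizable. Then $\kappa\le k$ by Proposition \ref{prop:kappa}. For $m=2$, $Y$ is TNN by Corollary \ref{cor:face}. For $m=1$, the same corollary, Lemma \ref{lem:trivial} and Proposition \ref{prop:nu} give $\nu(Y)=k+1$.

Conversely, let the flag be admissible. As long as $n>m$, Lemma \ref{lem:trivial} or Lemma \ref{lem:step} produces another admissible flag, with smaller $n$, or with the same $n$ and larger $\Phi$. After finitely many steps we reach $X=0$, $Y=\R^m$. This flag is realized by a directed cycle with one outgoing edge. For $m=1$ that edge leads to $b_1$ and is marked. For $m=2$ it leads to a white vertex, whose two outgoing edges are marked and lead to $b_1$ and $b_2$. Lemma \ref{lem:attach} undoes all the steps.
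\end{proof}

\begin{example}
The condition on $\kappa$ cannot be dropped. Let $n=4$, $X=\R(1,0,1,0)$ and $Y=X+\R(0,1,0,-1)$. The sequence $\mu_1,\dots,\mu_5$ is proportional to $-1,1,1,-1,-1$, so $\nu=2=k+1$. But the indices $1$ and $3$ are both long, so the flag is not realizable. The same two indices exclude the TNN subspace $Y+\R\delta_1$ for $m=2$.
\end{example}

\section{Edge vectors over totally positive points}\label{sec:top}

If $X$ is totally positive, then $f_X(i)=i+k\le a_i$, so $\kappa=0$. Thus every TNN subspace of dimension $k+2$ containing $X$ is realized at a white vertex. For a single edge we obtain a counterpart of the theorem of Gantmacher and Krein.

\begin{theorem}\label{thm:top}\textbf{Edge vectors and sign variation.}
Let $X$ be totally positive, $1\le k<n$, and let $Y\supset X$ have dimension $k+1$. Put $\lambda_i=\det(y_i,\dots,y_{i+k})$. The following are equivalent:
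\begin{enumerate}
\item $Y=X+\R E_e$ for an edge $e$ of a network representing $X$;
\item The sequence $(\lambda_i)_{i\in\Z}$, with zeros omitted, changes sign exactly $k+1$ times per $n$ steps;
\item $\var(v)\le k+1$ for all $v\in Y$.
\end{enumerate}
If these conditions hold and no $\lambda_i$ vanishes, the network can be chosen so that every edge lies on a directed walk from a boundary source to a boundary sink.
\end{theorem}

\begin{proof}
An index $i$ is critical if $\lambda_i\ne0$, and then $\mu_i(Y)=\lambda_i$. Otherwise it is short. So the number of sign changes in (2) is $\nu(Y)$, and (1)$\Leftrightarrow$(2) by Theorem \ref{thm:range}. Corollary \ref{cor:face} gives (1)$\Rightarrow$(3).

\smallskip

Assume (3). By Proposition \ref{prop:nu} it suffices to prove $\nu\le k+1$, and we may assume $n\ge k+2$. Let $g$ be a matrix close to the identity with all minors positive. For $v\ne0$, the vector $vg$ has at most $\var(v)$ sign changes, whatever signs are assigned to its zeros \cite[Chapter 3]{Pin}. So (3) holds for all subspaces near $Yg$. A small perturbation cannot decrease the number of sign changes of $(\lambda_i)$. We may therefore assume that all maximal minors of $Y$ are non--zero.

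Consider the integer tuples $p=(p_0<\dots<p_k)$ with $p_k<p_0+n$, and let $\chi(p)$ be the sign of $\det(y_{p_0},\dots,y_{p_k})$. A \emph{step} passes from one such tuple to another by adding $1$ to one entry. We claim that the number of sign changes of $\chi$ along a chain of steps depends only on the ends of the chain.

A step that is available remains available when other entries are raised. So any two chains with the same ends are related by exchanges of consecutive steps, and it suffices to examine one exchange. Let it raise the entries $i<j$, and let $S$ be the set of the other $k-1$ entries. Choose $v\in X\setminus\{0\}$ and $v'\in Y\setminus X$ vanishing on $S$, extended to $\Z$ in the same way as the columns. In a window of length $n$ containing these entries, $v$ vanishes only on $S$ and changes sign at each element of $S$.

Put $\theta_l=v'_l/v_l$. Up to a common sign, the four relevant values of $\chi$ are the signs of $\theta_{j'}-\theta_{i'}$, with $i'\in\{i,i+1\}$ and $j'\in\{j,j+1\}$. Suppose that the two orders of the steps give different counts. Then, after replacing $v'$ by $-v'$ if necessary,
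\[
\theta_i<\theta_j<\theta_{i+1}<\theta_{j+1}\qquad\text{or}\qquad
\theta_{i+1}<\theta_{j+1}<\theta_i<\theta_j .
\]
In both cases $\theta-c$ alternates at $i,i+1,j,j+1$ for a suitable $c$. Adding a small vector of $X$ to $v'-cv$, we make it alternate on the $k+3$ positions $S\cup\{i,i+1,j,j+1\}$. The alternation continues periodically, so this vector has $k+2$ sign changes on $[n]$. This contradicts (3) and proves the claim.

Now go from $(0,\dots,k)$ to $(1,\dots,k+1)$, and then raise the last entry to reach $(1,\dots,k,n)$. Along the first part the determinants are, up to alternating signs, the coefficients of a linear relation among $x_0,\dots,x_{k+1}$. With these signs removed, such relations form a totally positive plane. So there is at most one sign change. Along the second part the determinants are coordinates of a vector of $Y$ vanishing on $[1,k]$. A small perturbation adds $k$ sign changes to this vector, so by (3) there is again at most one.

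The map $\rho(p)=(p_1,\dots,p_k,p_0+n)$ sends steps to steps and reverses $\chi$. Our chain leads from $(0,\dots,k)$ to its image under $\rho$, so it has an odd number of sign changes, hence exactly one. Its images under $\rho^0,\dots,\rho^k$ form a chain from $(0,\dots,k)$ to $(n,\dots,n+k)$ with $k+1$ sign changes. Another chain with these ends passes through all the tuples $(l,\dots,l+k)$, $0\le l\le n$. By the claim, $\nu\le k+1$.

\smallskip

Finally, assume (2) with all $\lambda_i\ne0$. This is an open condition. So the flag $(Xg^{-1},Yg^{-1})$ is realizable for a matrix $g$ as above. In a network realizing it, thread two curves for each internal vertex $P$. The first leads from an edge at a boundary source to an edge entering $P$. The second leads from an edge leaving $P$ to an edge at a boundary sink. Now every edge lies on a walk from a source to a sink.

For small $\varepsilon$ the new flag is close to the old one. So it is carried to $(X,Y)$ by a matrix $g'$ close to $g$, which again has all minors positive. By the Loewner--Whitney theorem \cite{Pin}, $g'$ is a product of a positive diagonal matrix, of matrices $g_i(t)$ with $i<n$ and $t>0$, and of their transposes. These are realized by rescaling the boundary weights, by the bridges of Lemma \ref{lem:attach}, and by the same bridges with $i$ and $i+1$ exchanged. All these operations preserve the required property.
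\end{proof}

\begin{example}
Let $X=\R(1,\dots,1)$. Up to a factor and an additive constant, the non--zero edge vectors are exactly the non--constant sequences which, read cyclically from a minimum, first weakly increase and then weakly decrease.
\end{example}

\begin{example}\label{ex:three}
Let $k=0$ and $n=5$. Put $u=(1,1,1,1,1)$, $v=(1,2,3,4,5)$ and $z=(1,-1,1,-1,1)$. For small $\varepsilon>0$, the matrix with rows $u$, $u+v+\varepsilon z$, $v$ has all $2\times2$ minors positive. Its row space contains $z$, and $\var(z)=4$. By Corollary \ref{cor:face}(2), the vectors of three edges on a face span a subspace on which $\var\le3$. So these rows do not arise from such edges.
\end{example}

\appendix

\section{Proof of the reduction step}\label{app}

We first describe the effect of $g_i(-t)$ on an arbitrary subspace $U$. Let $U'=Ug_i(-t)$.

For $j\not\equiv i+1\pmod n$, the transformation is unitriangular on the window $[j,j+n-1]$. So $I_j$ and $\mu_j$ do not change. By \eqref{eq:necklace}, either $f_{U'}=f_U$, or the values at $i$ and $i+1$ are exchanged, periodically. If $i+1$ is a coloop of $U$, or if $U=0$, then $U'=U$ and we set $\gamma_U=0$.

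Suppose instead that $i<f_U(i)<f_U(i+1)\le i+n$. There is a unique number $\gamma_U$ such that
\begin{equation}\label{eq:gamma}
u_i-\gamma_Uu_{i+1}\in\spn(u_{i+2},\dots,u_{f_U(i+1)-1}).
\end{equation}
Modulo this span, the new column $u_{i+1}-tu_i$ equals $(1-t\gamma_U)u_{i+1}$. So there are two possibilities:
\begin{itemize}
\item If $t\gamma_U\ne1$, then $f_{U'}=f_U$ and $\mu_{i+1}$ is multiplied by $1-t\gamma_U$;
\item If $t\gamma_U=1$, then the two values are exchanged, and in $I_{i+1}$ the element $f_U(i)$ is replaced by the larger element $f_U(i+1)$.
\end{itemize}
In the situation of Proposition \ref{prop:lam} we therefore have $\gamma_U=1/\tau>0$.

\begin{proof}[Proof of Lemma \ref{lem:step}]
We choose $i$ so that
\begin{equation}\label{eq:ascent}
f_X(i)<f_X(i+1),\qquad f_Y(i)<f_Y(i+1),\qquad x_i\ne0\ \text{ unless }k=0 .
\end{equation}
We use Lemma \ref{lem:types} throughout.

\smallskip

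\emph{Case 1: there is a short index.} Choose $i$ short with $i+1$ not short. Then
\[
f_Y(i)=f_X(i)<a_i=a_{i+1}\le f_X(i+1)\le f_Y(i+1).
\]
Since $y_i\ne0$, we have $f_X(i)=f_Y(i)>i$, so $x_i\ne0$.

\smallskip

\emph{Case 2: there is no short index, but there is a long one.} Choose $i$ critical with $i+1$ long. Then $f_X(i)=a_i<a_{i+1}<f_X(i+1)$.

We have $f_Y(i)\in K_{i+1}$, and we claim that $f_Y(i+1)>\max K_{i+1}$. This is clear for $m=1$. Let $m=2$. If $f_X(i+1)<f_Y(i+1)$, then $f_X(i+1)$ is the larger element of $K_{i+1}$. If the two values are equal, they exceed an even number of elements of $K_{i+1}$, because $Y$ is TNN. They exceed the smaller element, hence both.

Suppose that $x_i=0$. Then the flag is admissible, by hypothesis. So the $k$ indices of Lemma \ref{lem:types}(3) are the only long ones in their period. Hence $f_X(i+1)>i+n$, and $i+1$ is a coloop of $X$, which is excluded.

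\smallskip

\emph{Case 3: all indices are critical.} Then $f_X(j)=a_j$ is an increasing bijection, so $f_X(j)=j+k$. For $m=1$ we also have $f_Y(j)=a_{j+1}=j+k+1$.

If $k\ge1$, take any $i$ with $f_Y(i)<f_Y(i+1)$; one exists by periodicity. If $k=0$, the flag is admissible and we also arrange that $\gamma_Y>0$, as follows. For $m=1$ we have $\nu=1<n$, and we take $i$ with $y_iy_{i+1}>0$. For $m=2$ we need $f_Y(i)<f_Y(i+1)\le i+n$. If $Y$ has no coloop, any $i$ satisfying the first inequality will do. If $j$ is a coloop, the other $n-1\ge2$ columns are non--zero and parallel, and we take $i=j+1$.

\smallskip

In all cases \eqref{eq:ascent} holds, and $\gamma_X>0$ if $k\ge1$. Put
\[
t=1/\max(\gamma_X,\gamma_Y).
\]
Assertion (1) follows from Proposition \ref{prop:lam}. At least one of $f_X$ and $f_Y$ has its two values exchanged, which gives (2).

\smallskip

\emph{Proof of (3).} Only the indices $i$ and $i+1$ can change type, and $a_i$ does not change. Afterwards the values of $f_{X'}$ at these indices are $f_X(i)$ and $f_X(i+1)$ in some order. They are compared with thresholds which are at least $a_i$. Since $f_X(i)\le a_i$, at most one of the two indices is long afterwards.

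If $i+1$ was long, $\kappa$ has not increased. In Case 1 with $i+1$ critical, $f_X(i+1)=a_i$, so neither index is long afterwards. In Case 3 the new value of $\kappa$ is at most $1$, and it is $0$ if $k=0$, because then $f_{X'}(j)=j\le a_j$ for all $j$.

\smallskip

\emph{Proof of (4).} Let $m=1$. The minors $\mu_i(Y)$ and $\mu_{i+2}(Y)$ do not change. So the parity of the number of sign changes at the two indices $i,i+1$ is preserved. That number itself is preserved if, both before and after the step, one of the two indices carries no sign change. The same holds if, both before and after, one of them carries a sign change.

In Cases 1 and 2 we have $f_Y(i)<f_X(i+1)$. The relation expressing $y_i$ through $y_{i+1},\dots,y_{f_Y(i)}$ holds for $X$. By the uniqueness in \eqref{eq:gamma}, its coefficient of $y_{i+1}$ is $\gamma_X\ne0$. Hence $i+1$ is not a coloop of $Y$, and $\gamma_Y=\gamma_X$. So both permutations have their values exchanged.
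\begin{itemize}
\item In Case 1, $i$ is short before the step. Afterwards $i+1$ is short, since $f_{X'}(i+1)=f_X(i)<a_i$.
\item In Case 2, $i+1$ is long before the step. Afterwards $i$ is long, since $f_{X'}(i)=f_X(i+1)>a_i$.
\end{itemize}
In both cases $\nu$ is preserved.

In Case 3, if $n=k+1$ then $Y'=Y$. Otherwise write $Y=X+\R E$, with $E$ as the first row and with all $\mu_j(X)>0$. Let $R_j$ be the linear relation among $x_j,\dots,x_{j+k}$ in which $x_j$ has coefficient $1$. Let $c_j$ be its value on $E$. A column operation gives $\mu_j(Y)=c_j\,\mu_{j+1}(X)$, so $c_j\ne0$. The combination $R_i-(c_i/c_{i+1})R_{i+1}$ is a relation among the columns of $Y$. Therefore
\[
\gamma_Y=\gamma_X+c_i/c_{i+1},
\]
and $\gamma_Y-\gamma_X$ has the sign of $\mu_i(Y)\mu_{i+1}(Y)$.

If this sign is negative, then $t=1/\gamma_X$, and $\mu_{i+1}(Y)$ is multiplied by $1-t\gamma_Y>0$. So no sign changes are affected.

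If it is positive, there is no sign change at $i$ before the step, and only $f_Y$ has its values exchanged. Then $I_{i+1}(Y')=[i+1,i+k]\cup\{i+k+2\}$, while $f_{X'}(i+1)=i+k+1$. So $i+1$ is short afterwards, and $\nu$ is again preserved.
\end{proof}

\end{document}
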